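\documentclass[nofootinbib,10pt]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\br}{\mathrm{Br}}

\begin{document}

\title{\boldmath Exact Universality Relations for CP Violation in
$\Delta F=1$ Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
New physics that breaks only the $SU(3)_Q$ flavor symmetry is known to
induce equal CP violation in $\Delta c=1$ and $\Delta s=1$ couplings,
provided that the third generation is neglected and the operator is a
flavor octet times a singlet current. We remove both restrictions. With
three generations, an octet obeys four exact sum rules, and the weak
phases of the most general operator with four quark doublets obey ten in
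each color channel. We prove that there are no others. For any flavor
structure, the $U$-spin singlet part of CP violation in charm equals its
kaon counterpart up to a correction for which we give the optimal bound.
This correction is of first order in $V_{cb}$, and it dominates the
present bound on CP violation in $c\to u\ell^+\ell^-$. The $U$-spin
triplet part is not universal. With two generations, exactly one CP-odd
four-doublet operator leaves all tree-level kaon couplings CP conserving,
and we constrain it using $D^0\to K^+\pi^-$. We also obtain a relation
among four charm CP asymmetries that tests the whole class of models in
the $U$-spin limit.
\end{abstract}

\maketitle

\section{Introduction}

The left-handed up and down quarks belong to the same doublets $Q$, so
New Physics (NP) that breaks their $SU(3)_Q$ flavor symmetry generally
affects both sectors. Alignment can move flavor violation from one sector
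to the other~\cite{Blum}. Gedalia, Kamenik, Ligeti and Perez~\cite{GKLP},
building on~\cite{GMP}, observed that it cannot move the CP violating
part of the operator
\beq \label{bilinear}
\co_X=(\overline Q\, X\gamma^\mu Q)\,L_\mu\,,
\eeq
where $X$ is a traceless Hermitian flavor matrix and $L_\mu$ is a
flavor-singlet current. With two generations, the entries of $X$ in the
up and down mass bases satisfy
\beq \label{old}
\im X^u_{uc}=\im X^d_{ds}\,.
\eeq
They concluded from $\epsilon'/\epsilon$ that such operators cannot
account for $\Delta a_{CP}$, the difference of the CP asymmetries in
$D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$. The same relation appears in later
studies of alignment~\cite{Ghosh} and of rare $K$ and $D$
decays~\cite{Fajfer}.

This result has two limitations. First, the effect of the third
generation was only estimated in~\cite{GKLP}, and it was neglected
in~\cite{Ghosh,Fajfer}. Second, Eq.~\eqref{bilinear} does not cover
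operators with four doublets and a general flavor structure, such as a
$\mathbf{27}$ of $SU(3)_Q$. Together, these two types exhaust the baryon
and lepton flavor conserving dimension-six operators~\cite{Warsaw} that
break $SU(3)_Q$ and preserve $SU(3)_U\times SU(3)_D$.

Several related results are available. The full relation
$X^u=VX^dV^\dagger$, where $V$ is the CKM matrix, has been used to
correlate semileptonic processes~\cite{Bause1,Bause2,Karmakar}. The CP-odd
flavor invariants of dimension-six operators were classified
in~\cite{Bonnefoy}. For four-quark operators, loop-induced kaon bounds on
charm couplings were derived in~\cite{IKLP}, and a correlation through
gauge invariance was noted but not pursued in~\cite{Aebischer}. To our
knowledge, the complete set of relations that replaces Eq.~\eqref{old} has
not been given.

Below we find this set for both types of operators and prove that it is
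complete. We then identify which part of CP violation is universal,
determine how accurate the universality is, and show how the remaining
part can be constrained. The relations between couplings allow for
arbitrary cancellations and arbitrary alignment. They refer to
dimension-six operators matched at tree level at the weak scale. Running
above that scale changes the coefficients but does not affect the
relations.

\section{General Flavor Structures with Two Generations}
\label{sec:2g}

We denote the up and down mass bases of flavor space by $|\alpha\rangle$
($\alpha,\beta=u,c,t$) and $|i\rangle$ ($i,j=d,s,b$), with
$\langle\alpha|i\rangle=V_{\alpha i}$. By a Fierz transformation, the most
general four-doublet interaction can be written as
\beq \label{fourQ}
\mathcal H=\frac{4G_F}{\sqrt2}\,\frac12\sum_\pm
M^\pm_{kl,mn}\,\co^\pm_{kl,mn}\,,\qquad
\co^\pm_{kl,mn}=\frac12\Big[
(\overline Q{}^a_k\gamma^\mu Q^b_m)(\overline Q{}^b_l\gamma_\mu Q^a_n)\pm
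(\overline Q{}^a_k\gamma^\mu Q^a_m)(\overline Q{}^b_l\gamma_\mu Q^b_n)\Big].
\eeq
Here $a,b$ are color indices, and weak indices are contracted within each
bracket. The $M^\pm$ are Hermitian matrices on the two-quark flavor space.
Their only constraint is that they commute with the exchange operator,
$S|mn\rangle=|nm\rangle$.

The terms with flavor content $(\bar u_\alpha u_\beta)(\bar d_id_j)$ have
coefficients $K^\pm$, while $W$ exchange in the Standard Model (SM) gives
the same coefficient $W$ to both color structures:
\beq
K^\pm_{\alpha i,\beta j}=\langle\alpha i|M^\pm|\beta j\rangle\,,\qquad
W_{\alpha i,\beta j}=V_{\alpha j}V^*_{\beta i}
=\langle\alpha i|S|\beta j\rangle\,.
\eeq
We measure CP violation by the rephasing invariants
\beq \label{phases}
\phi^\pm_{\alpha i,\beta j}=
\im\big(K^\pm_{\alpha i,\beta j}/W_{\alpha i,\beta j}\big)\,,
\eeq
which to first order are the weak phases that NP adds to the SM
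coefficients. The two color channels can be treated separately, so we
usually drop the label $\pm$.

With two generations $V$ is a real rotation by the Cabibbo angle $\theta$.
There are six phases:
\begin{center}
\begin{tabular}{c|cccccc}
phase & $\phi^K_u$ & $\phi^K_c$ & $\phi^D_d$ & $\phi^D_s$
& $\phi_{\rm CF}$ & $\phi_{\rm DCS}$\\ \hline
$\alpha i,\beta j$ & $ud,us$ & $cd,cs$ & $ud,cd$ & $us,cs$ & $us,cd$ & $ud,cs$\\
transition & \ $s\to du\bar u$\ & \ $s\to dc\bar c$\ & \ $c\to ud\bar d$\ &
\ $c\to us\bar s$\ & \ $c\to us\bar d$\ & \ $c\to ud\bar s$
\end{tabular}
\end{center}
The last two are the Cabibbo-favored and doubly-Cabibbo-suppressed
transitions. For every $M$, the phases obey the following three relations
and no others:
\begin{align}
\phi^D_s-\phi^D_d&=\phi^K_u-\phi^K_c\,, \label{r1}\\
\phi^D_s+\phi^D_d&=-(\phi^K_u+\phi^K_c)-2\tan^2\!\theta\;\phi_{\rm DCS}\,,
\label{r2}\\
0&=\phi_{\rm CF}+\tan^2\!\theta\,(\phi^D_s+\phi^D_d)
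+\tan^4\!\theta\;\phi_{\rm DCS}\,. \label{r3}
\end{align}

To prove them, note that $\im M$ is antisymmetric and commutes with $S$.
Hence $\im M=\varepsilon\otimes y+y\otimes\varepsilon$, where
$\varepsilon=i\sigma_2$ is rotation invariant and $y$ is real and
symmetric. Write $y=y_0+y_1\sigma_1+y_3\sigma_3$ in the down basis. Its up
basis components are $y_1'=y_1\cos2\theta-y_3\sin2\theta$ and
$y_3'=y_3\cos2\theta+y_1\sin2\theta$. Equation~\eqref{phases} then gives
\beq \label{explicit}
\phi^D_{s,d}=\frac{\pm y_0-y_3}{\sin\theta\cos\theta}\,,\qquad
\phi^K_{u,c}=\frac{\pm y_0+y_3'}{\sin\theta\cos\theta}\,,\qquad
\phi_{\rm CF}=\frac{y_1-y_1'}{\cos^2\theta}\,,\qquad
\phi_{\rm DCS}=-\frac{y_1+y_1'}{\sin^2\theta}\,.
\eeq
Equation~\eqref{r1} is immediate. The other two follow from
$y_3'-y_3=\tan\theta\,(y_1+y_1')$ and $y_1-y_1'=\tan\theta\,(y_3+y_3')$.
The six phases determine the three free parameters $y_{0,1,3}$, so there
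is no fourth relation.

The operators of~\cite{GKLP} have $y_1=y_3=0$. Equation~\eqref{r1} extends
their universality to all flavor structures: it fixes the CP-odd
coefficient of the $U$-spin singlet $(\bar uc)(\bar dd+\bar ss)$ in terms
of kaon couplings. The $U$-spin triplet, on the left of Eq.~\eqref{r2},
also depends on $\phi_{\rm DCS}$ and can be aligned away from the kaon
sector.

There is only one way to do so without generating CP violation in
$K-\overline K$ mixing. If $\phi^K_u=\phi^K_c=0$ in both color channels,
then $y_0=y_3'=0$ and $y_1=y_1'\cos2\theta$. When the four quarks have
equal charge, the Fierz identity makes $\co^-_{kl,mn}$ antisymmetric in
$m,n$. Thus only $M^+$ contributes to $\Delta s=2$ transitions, through
$\im M^+_{dd,ss}=2y_1^+$. Requiring this to vanish leaves just one of the
six CP-odd parameters, which corresponds to
\beq \label{exception}
M^+=0\,,\qquad
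M^-=i\eta\,\big(|uu\rangle\langle cc|-|cc\rangle\langle uu|\big)\,.
\eeq
This operator belongs to the $\mathbf{27}$. It is the CP-odd term from the
exchange of a color-triplet, weak-singlet scalar diquark whose couplings
are diagonal in the up basis (for diquarks in charm decays,
see~\cite{diquarks}). Its phases are
\beq \label{excphases}
\phi^D_d=\phi^D_s=\eta\,,\qquad
\phi_{\rm DCS}=-\eta\cot^2\!\theta\,,\qquad
\phi_{\rm CF}=-\eta\tan^2\!\theta\,.
\eeq
The exception persists with three generations. Since $M^-S=M^-$, it has no
terms with four quarks of equal charge. Its only other terms are
$K^-_{ui,cj}=i\eta V^*_{ui}V_{cj}$ and their conjugates, all of which
change charm. It therefore contributes to neither $\epsilon'/\epsilon$ nor
any $\Delta F=2$ amplitude at tree level.

\section{Exact Relations with Three Generations}
\label{sec:3g}

We use the standard parametrization of $V$, in which $V_{ud}$, $V_{us}$,
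$V_{cb}$ and $V_{tb}$ are positive. For numerical values we take
$s_{12}=0.225$, $s_{23}=0.0418$, $s_{13}=0.00373$ and
$\delta=1.15$~\cite{PDG}, so that the Jarlskog invariant is
$J=3.12\times10^{-5}$. The projectors on the mass eigenstates are
$P_\alpha=|\alpha\rangle\langle\alpha|$ and $P_i=|i\rangle\langle i|$.

\subsection{Sum rules for a flavor octet}
\label{sec:octet}

For every Hermitian $X$ and every pair $\alpha,i$,
\beq \label{sumrule}
\sum_{\beta\ne\alpha}\im\big(X^u_{\alpha\beta}V_{\beta i}V^*_{\alpha i}\big)
=\sum_{j\ne i}\im\big(X^d_{ji}V_{\alpha j}V^*_{\alpha i}\big)\,.
\eeq
Four of these nine equations are independent. They imply every real linear
relation among the off-diagonal entries of $X^u$ and $X^d$.

Both sides of Eq.~\eqref{sumrule} equal
\beq
\im\big(\langle\alpha|X|i\rangle V^*_{\alpha i}\big)
=\tfrac12\tr(XC_{\alpha i})\,,\qquad C_{\alpha i}=i[P_\alpha,P_i]\,.
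\eeq
This is seen by inserting a complete set of up or of down states. In either
case the diagonal entry of $X$ multiplies $|V_{\alpha i}|^2$ and drops out.
These traces generalize the commutator invariant of~\cite{GMP,GKLP}, and
they are combinations of invariants listed in~\cite{Bonnefoy}.

To prove completeness, write an arbitrary relation as
$\tr(XZ)=\tr(XZ')$. Here $Z$ and $Z'$ are Hermitian, with vanishing
diagonals in the up and down basis respectively. It holds for all $X$ if
and only if $Z=Z'$. The relations thus form the orthogonal complement of
the span of the $P_\alpha$ and $P_i$. No entry of $V$ vanishes, so only
multiples of the identity are diagonal in both bases. The span therefore
has dimension five, and its complement has dimension four. The
$C_{\alpha i}$ lie in the complement, and for indices in the first two
generations
\beq \label{pairing}
\tr\big(C_{\beta j}\{P_\alpha,P_i\}\big)
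=-2\,\im\big(V_{\alpha i}V_{\beta j}V^*_{\alpha j}V^*_{\beta i}\big)
=-2J\,\varepsilon_{\alpha\beta}\,\varepsilon_{ij}\,.
\eeq
This $4\times4$ matrix is nonsingular, so these four commutators are
independent and span the complement.

\subsection{The accuracy of universality for charm and strange quarks}

The exact form of Eq.~\eqref{old} is
\beq \label{exact12}
c_{23}\,\im X^u_{uc}-s_{23}\,\im X^u_{ut}
=c_{13}\,\im X^d_{ds}
+\im\big[V_{ub}\,(c_{12}X^d_{bs}-s_{12}X^d_{bd})\big]\,.
\eeq
To obtain it, write $V=R_{23}U_{13}R_{12}$ as the usual product of
rotations, and take the imaginary part of the 12 entry of
$R_{23}^TX^uR_{23}=U_{13}R_{12}X^dR_{12}^TU_{13}^\dagger$.

The top quark cannot be eliminated from such a relation. With
$\lambda_i=V_{ui}V^*_{ci}$, the diagonal of $X^d$ contributes
$\lambda_d(X^d_{dd}-X^d_{ss})+\lambda_b(X^d_{bb}-X^d_{ss})$ to $X^u_{uc}$.
This can be any complex number, because $|\im(\lambda_d\lambda_b^*)|=J\ne0$.
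The $K$, $D$, $B_d$ and $B_s$ couplings are thus four independent complex
parameters.

The top coupling can, however, be traded for a flavor-diagonal one. From
$X^u=VX^dV^\dagger$,
\beq
\im X^u_{uc}=\sum_i X^d_{ii}\,\im\lambda_i
+\sum_{i<j}\im\big(w_{ij}X^d_{ij}\big)\,,\qquad
w_{ij}=V_{ui}V^*_{cj}-V^*_{uj}V_{ci}\,.
\eeq
Let $\xi=c_{13}s_{13}s_{23}\sin\delta=1.4\times10^{-4}$. Then
$\im\lambda_{d,s,b}=(c_{12}^2,\,s_{12}^2,\,-1)\,\xi$ and
$w_{ds}=V_{tb}+2is_{12}c_{12}\xi$, which gives
\beq \label{master}
\begin{split}
\im X^u_{uc}&=V_{tb}\,\im X^d_{ds}+\im\big(w_{db}X^d_{db}\big)
+\im\big(w_{sb}X^d_{sb}\big)-\xi\,\Delta\,,\\
\Delta&=X^d_{bb}-c_{12}^2X^d_{dd}-s_{12}^2X^d_{ss}
-2s_{12}c_{12}\,\re X^d_{ds}\,,
\end{split}
\eeq
with $|w_{db}|=0.041$ and $|w_{sb}|=0.0086$. The four terms vary
independently, so the triangle inequality applied to Eq.~\eqref{master}
can be saturated.

In~\cite{GKLP} the entries $X^d_{db}$ and $X^d_{sb}$ were estimated to enter
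at second order, and the remaining corrections to scale as $m_s^2/m_b^2$ or
$m_c^2/m_t^2$. Equation~\eqref{master} shows that they enter linearly,
without mass suppression. Moreover, $|w_{db}|\simeq|V_{ts}|$ and
$|w_{sb}|\simeq|V_{td}|$. If NP may be the same fraction of the SM top
penguin in $s\to d$, $b\to d$ and $b\to s$ transitions, the first three
terms are therefore equally important.

In terms of the overall size of $X$, the optimal bound is
\beq \label{norm1}
\big|\im X^u_{uc}-V_{tb}\,\im X^d_{ds}\big|
\le\sqrt{1-V_{tb}^2}\,\sqrt{\tfrac12\tr X^2}
=0.042\,\sqrt{\tfrac12\tr X^2}\,.
\eeq
To see this, define
$\Sigma_{uc}=i(|u\rangle\langle c|-|c\rangle\langle u|)$, so that
$\im X^u_{uc}=\frac12\tr(X\Sigma_{uc})$, and similarly $\Sigma_{ds}$. We
have $\tr\,\Sigma_{uc}^2=\tr\,\Sigma_{ds}^2=2$, and Eq.~\eqref{master} gives
$\tr(\Sigma_{uc}\Sigma_{ds})=2V_{tb}$. The Cauchy--Schwarz inequality yields
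Eq.~\eqref{norm1}, with equality for
$X\propto\Sigma_{uc}-V_{tb}\Sigma_{ds}$.

\subsection{Top and bottom transitions}

For $(\alpha,i)=(t,b)$, Eq.~\eqref{sumrule} is the relation of~\cite{GKLP}
between the third generation and the ``active'' light flavor. It is exact
if the active states are defined as the projections of $|b\rangle$ on the
light up quarks and of $|t\rangle$ on the light down quarks. The choices
$(c,b)$ and $(u,b)$ go further, and fix CP violation in $t\to c$ and
$t\to u$ separately in terms of meson couplings:
\beq \label{top}
\begin{split}
V_{tb}\,\im X^u_{ct}&=
\im\big(V_{cd}X^d_{db}+V_{cs}X^d_{sb}-V_{ub}X^u_{cu}\big)\,,\\
V_{tb}\,\im\big(e^{i\delta}X^u_{ut}\big)&=
\im\big[e^{i\delta}\big(V_{ud}X^d_{db}+V_{us}X^d_{sb}
-V_{cb}X^u_{uc}\big)\big]\,.
\end{split}
\eeq
The phases on the left are measured relative to the CKM factors of the SM
bottom quark loops.

\subsection{Operators with four doublets}
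\label{sec:four}

With three generations, Eq.~\eqref{phases} defines 36 phases in each color
channel. Weight each one by the square of its SM coefficient,
$I_{\alpha i,\beta j}=|V_{\alpha j}V_{\beta i}|^2\,\phi_{\alpha i,\beta j}$.
Then, for every $M$,
\beq \label{ten}
\sum_{\beta,j}I_{\alpha i,\beta j}=0\,,\qquad
\sum_{i,j}I_{\alpha i,\beta j}=0\,,\qquad
\sum_{\alpha,\beta}I_{\alpha i,\beta j}=0\,.
\eeq
Ten of these equations are independent. For the measured CKM matrix, they
imply every linear relation among the phases. The second equation with
$(\alpha,\beta)=(u,c)$ is the exact form of Eq.~\eqref{r3}, and it involves
no top quark.

For the proof, let $E_{\alpha i}=P_\alpha P_i
=V_{\alpha i}|\alpha\rangle\langle i|$ and $N=SM$. The matrix $N$, like $M$,
is an arbitrary Hermitian matrix that commutes with $S$. Direct
substitution gives
\beq
I_{\alpha i,\beta j}=\omega(E_{\beta i},E_{\alpha j})\,,\qquad
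\omega(E,F)\equiv\im\,\tr\big[N\,(E\otimes F^\dagger)\big]\,.
\eeq
The three sums in Eq.~\eqref{ten} are $\omega(P_i,P_\alpha)$,
$\omega(P_\beta,P_\alpha)$ and $\omega(P_i,P_j)$. They vanish because the
trace of a product of two Hermitian matrices is real.

To count all relations, label the nine pairs $\alpha i$ by $A,B$. The
matrices $e_A=E_A/|V_A|$ form an orthonormal basis of the complex
$3\times3$ matrices. So do their adjoints, and hence
\beq
G_{AB}=\tr(e_Ae_B)\,,\qquad
G_{\alpha i,\beta j}=
\frac{V_{\alpha i}V_{\beta j}V^*_{\alpha j}V^*_{\beta i}}
{|V_{\alpha i}V_{\beta j}|}\,,
\eeq
is symmetric and unitary.\footnote{Up to conventions, $G$ is the Berezin
transform that Karabegov associated with a unitary matrix~\cite{Karabegov}.
The use of its spectrum to count linear dependences for tensor products
follows Tadej~\cite{Tadej}.} Its real and imaginary parts commute, so a real
orthogonal matrix diagonalizes it. This produces real linear combinations
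$f_r$ of the $e_A$ with $\tr(f_rf_{r'})=g_r\delta_{rr'}$, where
$g_r=e^{2i\chi_r}$. It follows that $f_r^\dagger=g_r^*f_r$, so the
$h_r=e^{-i\chi_r}f_r$ form an orthonormal Hermitian basis. In this basis
\beq
\omega(f_r,f_{r'})=\sin(\chi_r-\chi_{r'})\,
\tr\big[N\,(h_r\otimes h_{r'})\big]\,.
\eeq
The traces on the right form an arbitrary real symmetric $9\times9$ matrix.
The number of independent relations is therefore the number of pairs
$r<r'$ with $g_r=g_{r'}$.

The eigenvectors with $g=1$ are the real solutions of
$\sum z_{\alpha i}[P_\alpha,P_i]=0$. By Sec.~\ref{sec:octet} they form a
space of dimension $9-4=5$, and the corresponding matrices
$\sum z_{\alpha i}E_{\alpha i}$ are spanned by the $P_\alpha$ and $P_i$.
This eigenvalue yields $\binom52=10$ relations, which are those of
Eq.~\eqref{ten}.

An eigenvector with $g=-1$ would be a linear dependence among the nine
anticommutators $\{P_\alpha,P_i\}$. Some nonzero Hermitian matrix would
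then be orthogonal to all of them, and so also to their sums $2P_\alpha$
and $2P_i$. It would thus be a combination of the four commutators, which
Eq.~\eqref{pairing} forbids. Hence $-1$ is not an eigenvalue.

It remains to show that the other four eigenvalues, $g_1,\dots,g_4$, are
distinct. Their sum is $-2$, since $\tr\,G=\sum_A|V_A|^2=3$. Suppose that
$g_1=g_2=g$. Then $g_3+g_4=-2(1+g)\ne0$, and
$g_3g_4=(g_3+g_4)/(g_3+g_4)^*=g$. This gives $\tr\,G^2=9+6g(1+g)$, and so
\beq \label{far}
6\,|1+g|\ \ge\ 9-\re\,\tr\,G^2=2\sum_{A,B}(\im\,G_{AB})^2
\ \ge\ \frac{4J^2}{|V_{ub}V_{td}|^2}>3.7\,.
\eeq
Thus $|1+g|>0.61$. Now take the orthonormal coefficient vectors $v_1$ and
$v_2$ of $(e_{us}+e_{cd})/\sqrt2$ and $(e_{cb}+e_{ts})/\sqrt2$. They satisfy
\beq
\begin{split}
\|(1+G)v_1\|^2&=2+|V_{us}|^2+|V_{cd}|^2+2\,\re\,G_{us,cd}<0.21\,,\\
\|(1+G)v_2\|^2&=2+|V_{cb}|^2+|V_{ts}|^2+2\,\re\,G_{cb,ts}<0.06\,.
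\end{split}
\eeq
By the variational principle, the two smallest values of $|1+g_r|^2$ add
up to less than $0.27$. Two eigenvalues therefore lie within $0.52$ of
$-1$, and they can only be $g_3$ and $g_4$. This contradicts
$|(1+g_3)+(1+g_4)|=2|g|=2$ and completes the proof. The numerical margin
is wide: the ratio in Eq.~\eqref{far} is large enough whenever the
unitarity triangle angle $\alpha$ lies between $70^\circ$ and $110^\circ$.

Finally, the $U$-spin singlet relation~\eqref{r1} holds for any flavor
structure with the same accuracy as for an octet. The optimal bound is
\beq \label{norm2}
\big|\im(K_{ud,cd}+K_{us,cs})-\im(K_{ud,us}+K_{cd,cs})\big|
\le\kappa\,\sqrt{\tr M^2}\,,
\eeq
where
\beq
\kappa^2=\tfrac12\big[2-V_{tb}-V_{tb}^3
+\xi^2(1+c_{23}^2/c_{13}^2)\big]=(0.042)^2\,.
\eeq
Since $M$ commutes with $S$, the difference on the left is
$\frac12\tr(MZ_S)$, with $Z_S=(Z+SZS)/2$ and
$Z=\Sigma_{uc}\otimes(1-P_b)-\Sigma_{ds}\otimes(1-P_t)$. Using
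$\tr[(1-P_b)(1-P_t)]=1+V_{tb}^2$, one finds
\beq
\tr Z^2=8-4V_{tb}(1+V_{tb}^2)\,,\qquad
\tr(ZSZS)=(\tr\,\Sigma_{uc}P_b)^2+(\tr\,\Sigma_{ds}P_t)^2
=4\xi^2\big(1+c_{23}^2/c_{13}^2\big)\,.
\eeq
Thus $\tr Z_S^2=4\kappa^2$, and the Cauchy--Schwarz inequality gives
Eq.~\eqref{norm2}, with equality for $M\propto Z_S$.

\section{Examples}

\subsection{\boldmath Hadronic $K$ and $D$ decays}

The measured asymmetry difference is
$\Delta a_{CP}=(-15.4\pm2.9)\times10^{-4}$~\cite{LHCb19}. We first repeat
the estimate of~\cite{GKLP} for flavor-singlet quark currents, now with
three generations. Its inputs are
$\Delta a^{\rm NP}_{CP}\approx8.9\,\im X^u_{uc}\,\im\Delta R$, where
$\Delta R$ is a ratio of hadronic amplitudes, and
$|\im X^d_{ds}|\lesssim4.5\times10^{-5}$~\cite{IKLP}. The latter is the
weakest bound from $\epsilon'/\epsilon$ on a single operator, with $X$ in
units of $4G_F/\sqrt2$. Equation~\eqref{master} gives
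\beq
|\Delta a^{\rm NP}_{CP}|\lesssim
\big(4\times10^{-4}+0.37\,|X^d_{db}|+0.077\,|X^d_{sb}|
+1.3\times10^{-3}\,|\Delta|\big)\,|\im\Delta R|\,.
\eeq
For $|\im\Delta R|=1$, one of the new terms can bridge the gap to the
measured value only if $|X^d_{db}|\gtrsim3\times10^{-3}$,
$|X^d_{sb}|\gtrsim1.4\times10^{-2}$ or $|\Delta|\gtrsim0.9$. These are, in
turn, a $b\to d$ penguin coefficient comparable to $|V_{ub}|$, a $b\to s$
penguin coefficient of $V_{cb}/3$, and a non-universal interaction of Fermi
strength. The conclusion of~\cite{GKLP} thus holds under explicit and mild
conditions on the third generation.

For general flavor structures we work with two generations, in the $U$-spin
limit, and to first order in NP. Each color channel has one reduced matrix
element $T_\pm$ for its $U$-spin triplet. The triplets do not mix with
penguin operators, and QCD running rescales their SM and NP coefficients
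equally. Dropping CP-even NP terms, the $D^0$ amplitudes are
\beq
\begin{split}
A_{K^-\pi^+}&=\cos^2\!\theta\,\sum_{p=\pm}T_p\,(1+i\phi^p_{\rm CF})\,,\qquad
A_{K^+\pi^-}=-\sin^2\!\theta\,\sum_{p=\pm}T_p\,(1+i\phi^p_{\rm DCS})\,,\\
A_{K^+K^-,\,\pi^+\pi^-}&=\pm\sin\theta\cos\theta\,\sum_{p=\pm}T_p
\Big[1+\tfrac i2\big(\phi^{D,p}_s+\phi^{D,p}_d\big)\Big]+iT_0\,,
\end{split}
\eeq
where $T_0$ collects all CP-odd $U$-spin singlet terms. A triplet phase
$\phi^p$ contributes $-2\phi^p\,\im[T_p/(T_++T_-)]$ to the direct asymmetry
$a_f$, while $T_0$ cancels in $a_{K^+K^-}+a_{\pi^+\pi^-}$.
Equation~\eqref{r3} therefore becomes a relation among observables,
\beq \label{observable}
a_{K^-\pi^+}+\tan^2\!\theta\,\big(a_{K^+K^-}+a_{\pi^+\pi^-}\big)
+\tan^4\!\theta\;a_{K^+\pi^-}=0\,.
\eeq

This relation also covers the operators in Eq.~\eqref{bilinear}, including
those with weak-triplet currents. Right-handed singlet currents and $Z$
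exchange affect only $T_0$. A modified $W$ coupling acts on these decays as
$M^\pm\propto(X\otimes1+1\otimes X)S$, which is Hermitian and commutes with
$S$. Equation~\eqref{observable} thus tests any combination of the operators
considered here. The measured sum
$a_{K^+K^-}+a_{\pi^+\pi^-}\simeq(3\pm1)\times10^{-3}$~\cite{LHCb22} has been
discussed as a hint of $U$-spin triplet NP~\cite{Schacht}. If it is due to
$SU(3)_Q$ breaking alone, Eq.~\eqref{observable} requires
$a_{K^-\pi^+}$ of order $-10^{-4}$. The corrections come from $U$-spin
breaking and from the bottom quark terms in Eq.~\eqref{ten}, the largest of
which has weight $V_{cb}^2$.

For the operator that evades the kaon bounds, Eq.~\eqref{excphases} gives
\beq
a_{K^+K^-}=a_{\pi^+\pi^-}=-\tan^2\!\theta\;a_{K^+\pi^-}
=(4\pm3)\times10^{-4}\,,
\eeq
where we used $a_{K^+\pi^-}=(-0.7\pm0.6)\%$~\cite{LHCb24}. No hadronic matrix
element is needed. This operator enters $\Delta a_{CP}$ only through
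$U$-spin breaking. Taking that to be $30\%$ gives the estimate
$|\Delta a_{CP}^{\rm NP}|\lesssim3\times10^{-4}$.

\subsection{\boldmath Rare $K$ and $D$ decays}

Let $X$ be the difference of the weak-singlet and weak-triplet
$(\overline QQ)(\overline LL)$ coefficients for one lepton flavor $\ell$, in
units of ${\rm TeV}^{-2}$. It mediates both $c\to u\ell^+\ell^-$ and
down-type decays to neutrinos~\cite{Bause1}. We assume that no other type
of operator contributes. The neutrino rates are incoherent sums over lepton
flavors, so the couplings of the other flavors may be arbitrary.

The kaon rate is
$\br(K^+\to\pi^+\nu\bar\nu)=\frac13\kappa_+\sum|c/c_0|^2$, summed over
neutrino flavors. Here $c$ is the SM plus NP coefficient,
$\kappa_+=5.16\times10^{-11}$~\cite{Mescia}, and
$c_0=\sqrt2\,G_F\alpha_{\rm em}s_{12}^5/(\pi\sin^2\theta_W)
=1.02\times10^{-4}$. The NA62 result
$(9.6\pm1.9)\times10^{-11}$~\cite{NA62} gives $|c|<2.7\times10^{-4}$ at
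90\% C.L., while $|\im\,c_{\rm SM}|=0.4\times10^{-4}$.

For $B$ decays we use Eqs.~(4.1) and (4.2) of~\cite{Bause2}. For left-handed
currents they give $\sum|c/0.0205|^2\lesssim2.2$ in $b\to d$ and
$\lesssim1.7$ in $b\to s$ transitions. The SM values of $|c|/0.0205$ are
$0.11$ and $0.52$. Altogether,
\beq \label{inputs}
|\im X^d_{ds}|\lesssim3.1\times10^{-4}\,,\qquad
|X^d_{db}|\lesssim0.033\,,\qquad |X^d_{sb}|\lesssim0.038\,.
\eeq
Adding these limits linearly in Eq.~\eqref{master}, we obtain
\beq \label{charmbound}
|\im X^u_{uc}|\lesssim(0.31+1.36+0.33)\times10^{-3}
+1.4\times10^{-4}\,|\Delta|\,,
\eeq
which is the strongest bound that follows from Eq.~\eqref{inputs}. The limit
on $t\bar t\ell^+\ell^-$ couplings quoted in~\cite{Bause2} corresponds to
$|X^u_{tt}|\lesssim5$, and Drell--Yan data constrain the light diagonal
entries far more strongly. Taking $|\Delta|\lesssim5$ gives
$|\im X^u_{uc}|\lesssim2.7\times10^{-3}$. This is nine times below the direct
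limit $|X^u_{uc}|<2.4\times10^{-2}$ from $D^0\to\mu^+\mu^-$~\cite{Fajfer}.

Equation~\eqref{charmbound} is weaker than the two-generation bound of
$3.5\times10^{-4}$ in~\cite{Fajfer}, because that bound requires the last
three terms to be negligible. The neutrino data do not yet establish this.
The largest term comes from $b\to d\nu\bar\nu$, so a better limit on
$X^d_{db}$, from this mode or from other data, would now help more than a
better kaon measurement.

\subsection{\boldmath Rare $B$ and top decays}

For muons, Eqs.~\eqref{top} and~\eqref{inputs} and the $D^0\to\mu^+\mu^-$
limit give
\beq
|\im X^u_{ct}|\lesssim0.045\,,\qquad
\big|\im\big(e^{i\delta}X^u_{ut}\big)\big|\lesssim0.042\,.
\eeq
These bounds involve no expansion in the Cabibbo angle and hold for
arbitrary diagonal entries of $X$. Down-type decays give no such bound on
the corresponding real parts, to which a down-aligned term $X\propto P_b$
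contributes.

\section{Conclusions}

We have extended the universality of $\Delta F=1$ CP violation to three
generations and to arbitrary $SU(3)_Q$ flavor structures at dimension six.
It takes the form of the exact sum rules~\eqref{sumrule} and~\eqref{ten},
which we have shown to be complete. The octet couplings, and the $U$-spin
singlet part of any four-doublet coupling, are universal between charm and
kaon transitions up to the optimal bounds~\eqref{norm1} and~\eqref{norm2}.
The corrections are of first order in $V_{cb}$ and are numerically
important in rare charm decays.

Kaon data alone do not exclude $SU(3)_Q$ breaking CP violation in charm. In
the two-generation limit there is exactly one four-doublet exception,
Eq.~\eqref{exception}, which is constrained by doubly-Cabibbo-suppressed
decays. The whole class can be tested through Eq.~\eqref{observable}.

The relations between couplings are exact, but the hadronic applications
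are not. They rely on $U$-spin or on estimated matrix elements. In addition,
$\epsilon'/\epsilon$ measures a single combination of kaon couplings, so a
numerical bound derived from it still assumes that different operators do
not cancel in that combination.

\end{document}
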